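\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\hate}{\hat{\mathrm e}}
\newcommand{\ii}{\mathrm i}
\newcommand{\eff}{\mathrm{eff}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}

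\title[An elementary CLT for effective conductance]
{The central limit theorem for the effective conductance:
An elementary proof for all ellipticity contrasts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Put i.i.d.\ uniformly elliptic conductances on the edges of $\Z^d$ and
minimize the Dirichlet energy in a box subject to linear boundary values.
Biskup, Salvi and Wolff showed that the minimum obeys a non-degenerate central
limit theorem when the ellipticity contrast is small. We give a short proof
that works for every contrast. It approximates the minimum by a sum of
independent contributions from smaller boxes. The error is controlled by a
deterministic $\ell^4$-bound, obtained by testing a harmonic function against
its own cube. Neither elliptic regularity theory nor an infinite-volume
corrector is needed.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

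\noindent
A large sample of a disordered conductor responds to an applied voltage almost
as a homogeneous one would. Two samples of the same material nevertheless give
slightly different readings. Since many microscopic regions contribute to the
difference, one expects it to be Gaussian. The difficulty is that these
contributions are not independent: a local change of the material redirects
the current everywhere.

We study this question for resistor networks. Give each nearest-neighbor edge
$e=\langle x,x+\hate_i\rangle$ of $\Z^d$ a conductance $a_e>0$, and write
$\nabla f(e):=f(x+\hate_i)-f(x)$. For finite $\Lambda\subset\Z^d$, let
$\B(\Lambda)$ be the set of edges that meet $\Lambda$ and let
$\partial\Lambda$ be the set of their endpoints outside $\Lambda$. The
\emph{effective conductance} of the box $\Lambda_L:=[0,L)^d\cap\Z^d$ in
direction $t\in\R^d$ is
\begin{equation}\label{E:Ceff}
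C_L^{\eff}(t):=\min\Bigl\{\sum_{e\in\B(\Lambda_L)}a_e\,\nabla f(e)^2\colon\
f(x)=t\cdot x\text{ for all }x\in\partial\Lambda_L\Bigr\}.
\end{equation}
Throughout, the conductances are i.i.d.\ and, for some $\lambda\in(0,1)$,
\begin{equation}\label{E:elliptic}
\lambda\le a_e\le1/\lambda .
\end{equation}

The convergence of $L^{-d}C_L^{\eff}(t)$ to a constant belongs to classical
homogenization theory~\cite{JKO}. For closely related quantities, a variance
lower bound of order $L^d$ was found by Wehr~\cite{Wehr}, and upper bounds by
Naddaf and Spencer~\cite{NS} and Gloria and Otto~\cite{GO}. Biskup, Salvi and
Wolff~\cite{BSW} then proved a central limit theorem for \eqref{E:Ceff},
assuming $\lambda$ close to one in a dimension-dependent way. The purpose of
this note is to give a simpler proof of their theorem. The proof has no use
for the restriction on $\lambda$.

\begin{theorem}\label{T:main}
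Let $d\ge1$ and $\lambda\in(0,1)$, and let the conductances be i.i.d.\ subject
to \eqref{E:elliptic}. For every $t\in\R^d$ there is
$\sigma_t^2\in[0,\infty)$ such that
\begin{equation}\label{E:CLT}
\frac{C_L^{\eff}(t)-\E C_L^{\eff}(t)}{|\Lambda_L|^{1/2}}
\ \overset{\mathrm{law}}{\underset{L\to\infty}\longrightarrow}\
\NN(0,\sigma_t^2).
\end{equation}
Moreover,
\begin{equation}\label{E:lower}
\sigma_t^2\ge\frac{\lambda^4}{4d}\,\Var(a_e)\,|t|^4 ,
\end{equation}
so $\sigma_t^2>0$ if $t\ne0$ and the conductance law is non-degenerate.
\end{theorem}

The variances converge as a by-product of the argument:

\begin{corollary}\label{C:var}
In the setting of Theorem~\ref{T:main},
$|\Lambda_L|^{-1}\Var(C_L^{\eff}(t))\to\sigma_t^2$ as $L\to\infty$.
\end{corollary}

\begin{remarks}
(1) These statements contain Theorem~1.1 and Corollary~1.2 of~\cite{BSW}. As in
that paper, the conductance law may have atoms.

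(2) A separate result, \cite[Theorem~2.7]{BSW}, expresses $\sigma_t^2$ through
the infinite-volume corrector. We never construct that object and do not
rederive the formula. We do find that Dirichlet and periodic boundary
conditions give the same $\sigma_t^2$; see Remark~\ref{R:torus}.
\end{remarks}

Our proof reduces Theorem~\ref{T:main} to the central limit theorem for
i.i.d.\ sums. We fill $\Lambda_L$ with boxes of a large fixed side and show
that the sum of their effective conductances has nearly the same fluctuations
as $C_L^{\eff}(t)$. By the Efron--Stein inequality, this amounts to showing
that the electric fields in the small boxes and in the large box are close in
$L^4$. We compare all of them with the field on one torus that surrounds
$\Lambda_L$. The only probabilistic results that we quote are the two just
named and the subadditivity of entropy.

In~\cite{BSW}, the necessary integrability comes from the Meyers estimate in a
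box. That estimate requires a Calder\'on--Zygmund decomposition, interpolation
and bounds on third differences of the Green function, and it is the source of
the restriction on $\lambda$. Here integrability is proved on the torus, where
translation invariance makes it easy, and is carried over to the box by one
summation by parts (Proposition~\ref{P:boundary}). The approximation by
independent boxes takes the place of the stationary corrector, the ergodic
theorem and the martingale central limit theorem.

For periodic boundary conditions, Gaussian limits without a restriction on the
contrast are due to Nolen~\cite{Nolen} (in the continuum),
Rossignol~\cite{Rossignol} and Gloria and Nolen~\cite{GN}. They rest on
Stein's method or on the Walsh decomposition, and \cite{GN} gives a rate of
convergence well beyond the reach of our method. We use none of these
theorems. Both \cite{BSW} and Marahrens and Otto~\cite{MO} expected the
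restriction on $\lambda$ to be removable in the Dirichlet case, but we know of
no earlier proof. Sharp estimates on Dirichlet boundary layers, in the
continuum, were obtained by Bella, Fischer, Josien and Raithel~\cite{BFJR}; a
much cruder bound suffices here.

Several of our steps are borrowed, although we prove them all.
Lemma~\ref{L:moment} is due to Marahrens and Otto~\cite{MO}, and its
application to the gradient of the corrector follows Ben-Artzi, Marahrens and
Neukamm~\cite{BMN} and Bella and Otto~\cite[Section~3]{BO}. Versions of the
one-edge identities of Proposition~\ref{P:edge} appear
in~\cite{GO,BSW,Rossignol,GN}. The proof of \eqref{E:lower} is a variant of
the arguments in~\cite{Wehr,GN}. The idea of deriving Gaussian fluctuations
from approximate additivity of the energy is central to the work of Armstrong,
Kuusi and Mourrat~\cite{AKM}; see also~\cite{Mourrat}. Testing an equation
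with a power of its solution is Moser's device, used in this subject
in~\cite{GO}. What we add is the $\ell^4$-comparison between a box and a
torus, a short proof of the weak corrector bound that this comparison
requires, and the resulting direct proof of approximate additivity.

\section{Key ingredients}\label{S:key}

\noindent
This section sets up the notation and states the three propositions on which
the proof rests. The vector $t$ is fixed from now on. The letter $C$ denotes
constants that depend only on $d$, $\lambda$, $t$ and, where one is present,
an exponent $p$. We write $\|\cdot\|_p$ for the norm in $L^p(\PP)$, and
$(\cdot,\cdot)$ and $|\cdot|$ for the Euclidean inner product and norm. On
$\Z^d$ we also use the norms $|\cdot|_1$ and $|\cdot|_\infty$.

\subsection{Input from probability theory}
Let $F$ be a bounded function of finitely many conductances. Let $a^e$ be the
configuration $a$ with $a_e$ replaced by an independent copy $\hat a_e$, and
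set $D_eF:=F(a)-F(a^e)$. The \emph{Efron--Stein inequality} states that
\begin{equation}\label{E:ES}
\Var(F)\le\frac12\sum_e\|D_eF\|_2^2 .
\end{equation}
For $F\ge0$ put $\Ent(F):=\E(F\log F)-\E F\log\E F$, with $0\log0:=0$. Define
$\Ent_e(F)$ in the same way using the expectation $\E_e$ over $a_e$ alone. The
\emph{subadditivity of entropy} states that
\begin{equation}\label{E:ent}
\Ent(F)\le\sum_e\E\Ent_e(F).
\end{equation}
Both hold for arbitrary independent variables; see
\cite[Theorems~3.1 and~4.22]{BLM}.

\subsection{Changing one conductance}
Boxes and tori can be treated together. Let $E$ be a finite set of edges and
$\HH$ a linear subspace of $\R^E$. Define $\bar t\in\R^E$ by $\bar t_e:=t_i$
for $e=\langle x,x+\hate_i\rangle$. For
$a\in\Omega:=[\lambda,1/\lambda]^E$, acting on $\R^E$ by multiplication, set
\[
\EE(a):=\min\bigl\{(g,ag)\colon g\in\bar t+\HH\bigr\}.
\]
The minimizer $g=g(a)$, which we call the \emph{field}, is the unique element
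of $\bar t+\HH$ with
\begin{equation}\label{E:EL}
(v,ag)=0,\qquad v\in\HH .
\end{equation}
It is defined and continuous on all of $\Omega$. We need two instances.

\smallskip
\emph{Boxes.} For a box $\Lambda=y+\Lambda_\ell$, take $E:=\B(\Lambda)$ and
let $\HH$ consist of the gradients of functions that vanish off $\Lambda$. We
write $\EE_\Lambda$ for the minimum and $g^\Lambda=\bar t+\nabla\chi_\Lambda$
for the field, with $\chi_\Lambda=0$ off $\Lambda$. Thus
$\EE_{\Lambda_L}=C_L^{\eff}(t)$, and $\EE_\Lambda$ has the law of
$C_\ell^{\eff}(t)$.

\smallskip
\emph{Tori.} For $\T:=(\Z/N\Z)^d$ with $N\ge3$, let $E$ be the set of all
$dN^d$ edges and let $\HH$ consist of the gradients of all functions on $\T$.
We write $\EE_\T$ for the minimum and $g^\T=\bar t+\nabla\chi_\T$ for the
field. The \emph{corrector} $\chi_\T$ is normalized by $\chi_\T(0)=0$ and is
also viewed as a periodic function on $\Z^d$. By uniqueness, shifting $a$
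shifts $g^\T$. Hence $g^\T$ has a shift-invariant law, and
$\chi_\T(x+z)-\chi_\T(x)$ has the law of $\chi_\T(z)$.

\smallskip
In the general setting, for $h\in\R^E$ let $K_ah$ be the unique element of
$\HH$ such that
\begin{equation}\label{E:K}
(v,aK_ah)=(v,h),\qquad v\in\HH .
\end{equation}
Taking $v=K_ah'$ shows that the matrix $K_a$ is symmetric. Taking $v=K_ah$
gives
\begin{equation}\label{E:Kbound}
\lambda|K_ah|^2\le(K_ah,h),\qquad\text{and so}\qquad
|K_ah|\le\lambda^{-1}|h| .
\end{equation}

\begin{proposition}[One-edge perturbation]\label{P:edge}
Suppose that $a,a'\in\Omega$ agree off the edge $e$, and write $g:=g(a)$ and
$g':=g(a')$. Then
\begin{gather}
g-g'=(a'_e-a_e)\,g'_e\,K_a\one_e,\label{E:edge1}\\
g'_e=\theta g_e\quad\text{for some }\theta\in[\lambda^2,\lambda^{-2}],
\label{E:edge2}\\
\EE(a)-\EE(a')=(a_e-a'_e)\,g_e\,g'_e .\label{E:edge3}
\end{gather}
\end{proposition}

In particular,
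\begin{equation}\label{E:DE}
D_e\EE=(a_e-\hat a_e)\,g_e(a)\,g_e(a^e).
\end{equation}
Together with \eqref{E:ES}, this explains why fourth moments of the field
govern the fluctuations.

\subsection{Moments on the torus}
In the periodic setting we need the following two bounds.

\begin{proposition}[Moment estimates]\label{P:torus}
Let $d\ge2$. For all $N\ge3$, all edges $e$ of $\T$ and all $z\in\Z^d$,
\begin{equation}\label{E:torus}
\|g^\T_e\|_4\le C\qquad\text{and}\qquad
\E\bigl(\chi_\T(z)^4\bigr)\le C|z|_1^{3/4}.
\end{equation}
\end{proposition}

Any exponent below one would serve in place of $3/4$. The corrector in fact
grows at most logarithmically~\cite{GNO,BMN}, but those proofs involve
regularity estimates for the Green function. Settling for a small power lets
us work with energy estimates alone.

\subsection{Changing the boundary values}
Inside a box, the periodic and Dirichlet correctors differ by a harmonic
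function. The next estimate controls its gradient in exactly the norm that
\eqref{E:DE} calls for.

\begin{proposition}[Boundary estimate]\label{P:boundary}
Let $\Lambda$ be a box and assume \eqref{E:elliptic}. Suppose that
$w\colon\Lambda\cup\partial\Lambda\to\R$ satisfies $(\nabla f,a\nabla w)=0$
for every $f$ that vanishes off $\Lambda$. Then
\begin{equation}\label{E:boundary}
\sum_{e\in\B(\Lambda)}\nabla w(e)^4
\le\Bigl(\frac4{\lambda^2}\Bigr)^{4/3}\sum_{x\in\partial\Lambda}w(x)^4 .
\end{equation}
\end{proposition}

\subsection{Organization}
Section~\ref{S:CLT} deduces Theorem~\ref{T:main} and Corollary~\ref{C:var}
from these three propositions. Section~\ref{S:moments} proves
Proposition~\ref{P:torus}. Section~\ref{S:det} proves the deterministic
Propositions~\ref{P:edge} and~\ref{P:boundary}, independently of
Sections~\ref{S:CLT} and~\ref{S:moments}.

\section{Proof of the CLT}\label{S:CLT}

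\noindent
Assume for now that $d\ge2$. Given $L\ge1$, take $N:=L+2$ and identify $\T$
with $\{-1,\dots,L\}^d$. Then $\B(\Lambda_L)$ is a set of edges of $\T$. We
give the remaining edges of $\T$ independent conductances with the same law,
so that $\EE_\T$ and all $\EE_\Lambda$ with $\Lambda\subset\Lambda_L$ are
functions of one configuration. Since $a^e$ has the law of $a$, \eqref{E:DE},
\eqref{E:torus} and the Cauchy--Schwarz inequality give
\begin{equation}\label{E:DT}
\|D_e\EE_\T\|_2\le\lambda^{-1}\|g_e^\T\|_4^2\le C .
\end{equation}
We first show that a box and the torus respond to resampling in nearly the
same way.

\begin{lemma}\label{L:compare}
For every box $\Lambda=y+\Lambda_\ell\subset\Lambda_L$,
\[
\sum_{e\in\B(\Lambda)}\|D_e\EE_\Lambda-D_e\EE_\T\|_2^2\le C\ell^{\,d-1/8}.
\]
\end{lemma}

\begin{proof}
Let $w:=\chi_\T-\chi_\T(y)-\chi_\Lambda$ on $\Lambda\cup\partial\Lambda$. Then
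$\nabla w=g^\T-g^\Lambda$ on $\B(\Lambda)$. If $f$ vanishes off $\Lambda$,
then $\nabla f$ is supported in $\B(\Lambda)$ and is admissible in
\eqref{E:EL} for both the box and the torus. So Proposition~\ref{P:boundary}
applies to $w$. At each of the $2d\ell^{d-1}$ vertices $x\in\partial\Lambda$,
the variable $w(x)$ has the law of $\chi_\T(x-y)$, and $|x-y|_1\le d\ell$.
Writing $u_e:=\|g_e^\T-g_e^\Lambda\|_4$, we get from \eqref{E:boundary} and
\eqref{E:torus} that
\[
\sum_{e\in\B(\Lambda)}u_e^4\le C\ell^{\,d-1}\ell^{\,3/4}=C\ell^{\,d-1/4}.
\]
As $|\B(\Lambda)|\le2d\ell^d$, the Cauchy--Schwarz inequality then gives
$\sum_eu_e^2\le C\ell^{\,d-1/8}$.

Now use \eqref{E:DE} for both energies, and exchange $g^\Lambda_e$ for
$g^\T_e$ one factor at a time. This yields
\[
\|D_e\EE_\Lambda-D_e\EE_\T\|_2
\le\lambda^{-1}u_e\bigl(\|g_e^\Lambda\|_4+\|g_e^\T\|_4\bigr)
\le\lambda^{-1}u_e(u_e+C).
\]
Square and sum over $e$.
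\end{proof}

For $1\le\ell\le L$, set $n:=\lfloor(L+1)/(\ell+1)\rfloor$ and consider the
boxes
\[
B_j:=(\ell+1)j+\Lambda_\ell\subset\Lambda_L,\qquad j\in\{0,\dots,n-1\}^d .
\]
No edge meets two of them. Therefore $S_{L,\ell}:=\sum_j\EE_{B_j}$ is a sum of
$n^d$ independent copies of $C_\ell^{\eff}(t)$.

\begin{proposition}[Approximate additivity]\label{P:blocks}
For all $1\le\ell\le L$,
\[
\Var\bigl(C_L^{\eff}(t)-S_{L,\ell}\bigr)\le CL^d\bigl(\ell^{-1/8}+\ell/L\bigr).
\]
\end{proposition}

\begin{proof}
By \eqref{E:ES} and $(\alpha+\beta)^2\le2\alpha^2+2\beta^2$, the variance is
at most
\[
\sum_{e\in\B(\Lambda_L)}\|D_e\EE_{\Lambda_L}-D_e\EE_\T\|_2^2
+\sum_{e\in\B(\Lambda_L)}\|D_e\EE_\T-D_eS_{L,\ell}\|_2^2 .
\]
Lemma~\ref{L:compare} bounds the first sum by
$CL^{d-1/8}\le CL^d\ell^{-1/8}$. For $e\in\B(B_j)$ we have
$D_eS_{L,\ell}=D_e\EE_{B_j}$. By the same lemma, such edges contribute at most
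$Cn^d\ell^{\,d-1/8}\le CL^d\ell^{-1/8}$ to the second sum.

Every other edge has $D_eS_{L,\ell}=0$ and so contributes at most $C$, by
\eqref{E:DT}. Each such edge has an endpoint in
$\Lambda_L\setminus\bigcup_jB_j$. Since $0\le L-n\ell\le n+\ell$, that set has
\[
L^d-(n\ell)^d\le dL^{d-1}(n+\ell)\le dL^d(1/\ell+\ell/L)
\]
elements. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main} and Corollary~\ref{C:var} from
Propositions~\ref{P:edge}--\ref{P:boundary}]
Let $X_L$ denote the left-hand side of \eqref{E:CLT}.

\smallskip
\emph{Convergence for $d\ge2$.} Set
\[
Y_{L,\ell}:=L^{-d/2}(S_{L,\ell}-\E S_{L,\ell}),\qquad
s_\ell:=(\ell+1)^{-d/2}\Var\bigl(C_\ell^{\eff}(t)\bigr)^{1/2}.
\]
Fix $\ell$ and let $L\to\infty$. Then $\|Y_{L,\ell}\|_2\to s_\ell$, and
$Y_{L,\ell}$ tends in law to $\NN(0,s_\ell^2)$ by the central limit theorem
for bounded i.i.d.\ variables. Proposition~\ref{P:blocks} gives
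\[
\limsup_{L\to\infty}\|X_L-Y_{L,\ell}\|_2\le C\ell^{-1/16}.
\]
So the upper and lower limits of $\|X_L\|_2$ both lie within $C\ell^{-1/16}$
of $s_\ell$. As $\ell$ is arbitrary, $\|X_L\|_2$ has a finite limit
$\sigma_t$, and $s_\ell\to\sigma_t$. This proves Corollary~\ref{C:var}.
Furthermore, for each $\xi\in\R$,
\[
\limsup_{L\to\infty}
\bigl|\E\exp(\ii\xi X_L)-\exp(-\xi^2s_\ell^2/2)\bigr|\le C|\xi|\,\ell^{-1/16}.
\]
Letting $\ell\to\infty$ proves \eqref{E:CLT}.

\smallskip
\emph{Convergence for $d=1$.} Let $r$ be the average of $1/a_e$ over the $L+1$
edges of $\B(\Lambda_L)$, and let $\mu:=\E(1/a_e)$. By the series law,
\[
C_L^{\eff}(t)=\frac{t^2(L+1)}r
=t^2(L+1)\Bigl(\frac1\mu-\frac{r-\mu}{\mu^2}+\frac{(r-\mu)^2}{\mu^2r}\Bigr).
\]
Since $r\ge\lambda$ and $\E(r-\mu)^4\le CL^{-2}$, the last term contributes a
quantity that is bounded in $L^2(\PP)$ uniformly in $L$. The middle term gives
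a centered i.i.d.\ sum. Hence \eqref{E:CLT} and Corollary~\ref{C:var} hold
with $\sigma_t^2=t^4\mu^{-4}\Var(1/a_e)$.

\smallskip
\emph{The lower bound.} Let $d\ge1$ and write $\EE:=\EE_{\Lambda_L}$,
$g:=g^{\Lambda_L}$ and $E:=\B(\Lambda_L)$. We may assume that
$\nu:=\Var(a_e)>0$. By \eqref{E:DE}, \eqref{E:edge2} and
$\E[(a_e-\hat a_e)^2\,|\,a]\ge\nu$,
\[
\Cov(\EE,a_e)=\tfrac12\E\bigl[(a_e-\hat a_e)D_e\EE\bigr]
\ge\tfrac12\lambda^2\,\E\bigl[(a_e-\hat a_e)^2g_e(a)^2\bigr]
\ge\tfrac12\lambda^2\nu\,\E(g_e^2).
\]
Summing along lattice lines shows that $\bar t$ is orthogonal to $\HH$, so
$|g|^2\ge|\bar t\,|^2=|t|^2|E|/d$. The variables
$\nu^{-1/2}(a_e-\E a_e)$ are orthonormal. The inequalities of Bessel and
Cauchy--Schwarz thus give
\[
\Var(\EE)\ge\frac1\nu\sum_{e\in E}\Cov(\EE,a_e)^2
\ge\frac{\lambda^4\nu}4\,\frac{(\E|g|^2)^2}{|E|}
\ge\frac{\lambda^4\nu}{4d^2}\,|t|^4|E| .
\]
Since $|E|\ge dL^d$, \eqref{E:lower} follows from Corollary~\ref{C:var}.
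\end{proof}

\begin{remark}\label{R:torus}
Let $d\ge2$. Only $O(L^{d-1})$ edges of $\T$ lie outside $\B(\Lambda_L)$, so
\eqref{E:ES}, \eqref{E:DT} and Lemma~\ref{L:compare} also give
$\Var(\EE_\T-C_L^{\eff}(t))\le CL^{d-1/8}$. The periodic energy therefore
obeys the same central limit theorem, with the same variance.
\end{remark}

\section{The moment estimates}\label{S:moments}

\noindent
Here we prove Proposition~\ref{P:torus}. We work on the torus with $d\ge2$ and
abbreviate $g:=g^\T$ and $\chi:=\chi_\T$. No constant depends on $N$.

\subsection{From second moments to higher ones}
For continuous $F\colon\Omega\to\R$ define
\[
\partial_eF(a):=\max\bigl\{|F(a)-F(a')|\colon a'\in\Omega,\ a'=a\text{ off }e\bigr\},
\qquad
\Gamma F:=\Bigl(\sum_e(\partial_eF)^2\Bigr)^{1/2}.
\]
The following inequality comes from~\cite{MO}. Its point is that the
coefficient of $\Gamma F$ can be made small, which does the job that a small
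contrast would otherwise do.

\begin{lemma}\label{L:moment}
For $p\ge2$ and $\varepsilon>0$ there is $A=A(p,\varepsilon)<\infty$ such
that, for all continuous $F$,
\[
\|F\|_p\le A\|F\|_2+\varepsilon\|\Gamma F\|_p .
\]
\end{lemma}

\begin{proof}
By homogeneity we may take $\|F\|_p=1$. We may also assume that
$\|\Gamma F\|_p\le1/\varepsilon$, since otherwise there is nothing to prove.
Put $Z:=|F|^p$. If $c>0$ does not depend on $a_e$, then
\[
\Ent_e(Z)\le\E_e\bigl[Z\log(Z/c)-Z+c\bigr]\le\E_e\bigl[(c-Z)^2/c\bigr].
\]
The first inequality is $s\log s-s+1\ge0$ at $s=\E_eZ/c$, and the second is
$\log s\le s-1$ at $s=Z/c$. We choose $c:=M^p$, where $M$ is the maximum of
$|F|$ as $a_e$ ranges over $[\lambda,1/\lambda]$. (If $M=0$, then
$\Ent_e(Z)=0$.) Since $0\le M-|F|\le\partial_eF\le\Gamma F$,
\[
(c-Z)^2/c\le p^2M^{p-2}(M-|F|)^2\le p^2(|F|+\Gamma F)^{p-2}(\partial_eF)^2 .
\]
Summing over $e$ and using \eqref{E:ent}, we obtain
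\[
\Ent(Z)\le p^2\,\E\bigl[(|F|+\Gamma F)^p\bigr]\le p^2(1+1/\varepsilon)^p=:b .
\]
Finally, Jensen's inequality for the probability measure $Z\,\mathrm d\PP$
gives
\[
\|F\|_2^2=\E\bigl[Z\cdot Z^{-(1-2/p)};\,Z>0\bigr]
\ge\exp\bigl(-(1-2/p)\Ent(Z)\bigr)\ge\exp(-b).
\]
The claim holds with $A:=\exp(b/2)$.
\end{proof}

\subsection{Sensitivity of the corrector}
The assumption $d\ge2$ enters only through the next lemma. It is the standard
fact that the resistance between two vertices is at most logarithmic in their
distance.

\begin{lemma}\label{L:resistance}
For all $f\colon\T\to\R$, $x\in\T$ and $z\in\Z^d\setminus\{0\}$,
\[
|f(x+z)-f(x)|^2\le C\log(2|z|_1)\,|\nabla f|^2 .
\]
\end{lemma}

\begin{proof}
Write $f(x)=N^{-d/2}\sum_k\hat f(k)\exp(2\pi\ii k\cdot x/N)$, where $k$ runs
over $\Z^d\cap(-N/2,N/2]^d$. Then
\[
|\nabla f|^2=\sum_k|\hat f(k)|^2\sum_{j=1}^d4\sin^2(\pi k_j/N)
\ge16\sum_k|\hat f(k)|^2\,|k|_\infty^2/N^2 ,
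\]
while $|\exp(2\pi\ii k\cdot z/N)-1|\le2\pi\min\{1,|k|_\infty|z|_1/N\}$. For
$1\le r\le N$, at most $Cr^{d-1}\le CrN^{d-2}$ values of $k$ have
$|k|_\infty=r$. The Cauchy--Schwarz inequality therefore gives
\[
|f(x+z)-f(x)|^2\le C|\nabla f|^2\sum_{r=1}^N
\min\Bigl\{\frac1r,\frac{r|z|_1^2}{N^2}\Bigr\}.
\]
The terms with $r\le N/|z|_1$ add up to at most $1$, and the others to at most
$1+\log|z|_1$.
\end{proof}

Let $m_p:=\max_e\|g_e\|_p$. For each $N$ this is finite, because $g$ is
continuous on $\Omega$. Both parts of Proposition~\ref{P:torus} will come from
a single estimate.

\begin{lemma}\label{L:sensitivity}
For all $p\ge2$ and $z\in\Z^d\setminus\{0\}$,
\[
\|\Gamma\chi(z)\|_p^p\le C\bigl(\log(2|z|_1)\bigr)^{p/2-1}\,|z|_1^2\,m_p^p .
\]
\end{lemma}

\begin{proof}
Fix a path of length $|z|_1$ from $0$ to $z$. For $x\in\T$, let
$\gamma_x\in\R^E$ record the signed number of times that the translate of this
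path by $x$ crosses each edge of $\T$. Thus
$(\gamma_x,\nabla f)=f(x+z)-f(x)$ for all $f\colon\T\to\R$. Set
\[
F_x:=\chi(x+z)-\chi(x)=(\gamma_x,g-\bar t\,),\qquad
T(x,e):=(\gamma_x,K_a\one_e).
\]
By \eqref{E:edge1} and \eqref{E:edge2},
\begin{equation}\label{E:sens}
\partial_eF_x\le\lambda^{-3}\,|T(x,e)|\,|g_e| .
\end{equation}
Write $\rho:=\log(2|z|_1)$. We claim that, for every $a\in\Omega$, the rows
and columns of $T$ obey
\begin{equation}\label{E:rowcol}
\sum_eT(x,e)^2\le C\rho\qquad\text{and}\qquad
\sum_xT(x,e)^2\le\lambda^{-2}|z|_1^2 .
\end{equation}
For the first bound, the symmetry of $K_a$ gives $T(x,\cdot)=K_a\gamma_x$,
which is the gradient of some function $f$. By \eqref{E:Kbound} and
Lemma~\ref{L:resistance},
\[
\lambda|\nabla f|^2\le(\nabla f,\gamma_x)=f(x+z)-f(x)\le C\rho^{1/2}|\nabla f| ,
\]
so $|\nabla f|^2\le C\rho$. For the second bound, let $v:=K_a\one_e$. The
function $x\mapsto T(x,e)$ is a sum of $|z|_1$ functions
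$x\mapsto\pm v_{e'+x}$, one for each edge $e'$ of the path. Each of them has
$\ell^2(\T)$-norm at most $|v|\le\lambda^{-1}$. This proves \eqref{E:rowcol}.

Now \eqref{E:sens}, H\"older's inequality and \eqref{E:rowcol} yield
\begin{align*}
\sum_x(\Gamma F_x)^p
&\le C\sum_x\Bigl(\sum_eT(x,e)^2g_e^2\Bigr)^{p/2}\\
&\le C\rho^{p/2-1}\sum_{x}\sum_eT(x,e)^2|g_e|^p
\le C\rho^{p/2-1}|z|_1^2\sum_e|g_e|^p .
\end{align*}
Take expectations. By shift invariance, each of the $N^d$ terms on the left
has mean $\|\Gamma\chi(z)\|_p^p$. The last sum has mean at most $dN^dm_p^p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:torus}]
Take $p:=16$. Since
$\lambda|g|^2\le\EE_\T\le(\bar t,a\bar t\,)\le\lambda^{-1}N^d|t|^2$, shift
invariance gives $m_2\le|t|/\lambda$. For $e=\langle0,\hate_i\rangle$ we have
$g_e=t_i+\chi(\hate_i)$, so Lemma~\ref{L:sensitivity} gives
$\|\Gamma g_e\|_p\le Cm_p$. By Lemma~\ref{L:moment} and shift invariance,
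\[
m_p\le A(p,\varepsilon)\,|t|/\lambda+\varepsilon Cm_p ,
\]
where $C$ does not depend on $\varepsilon$. Choosing $\varepsilon:=1/(2C)$
bounds $m_p$, and hence $m_4$, uniformly in $N$.

For the second claim let $z\ne0$. The variables $\chi(x+z)-\chi(x)$,
$x\in\T$, have a common law and sum to zero, so $\E\chi(z)=0$. By
\eqref{E:ES}, it follows that
$\|\chi(z)\|_2\le\|\Gamma\chi(z)\|_2\le\|\Gamma\chi(z)\|_{16}$.
Lemma~\ref{L:moment} with $\varepsilon:=1$ and Lemma~\ref{L:sensitivity} now
give
\[
\|\chi(z)\|_4^{16}\le\|\chi(z)\|_{16}^{16}\le C\|\Gamma\chi(z)\|_{16}^{16}
\le C\bigl(\log(2|z|_1)\bigr)^7|z|_1^2\le C|z|_1^3 .
\]
Taking fourth roots completes the proof.
\end{proof}

\section{Edge and boundary perturbations}\label{S:det}

\noindent
Only the two deterministic propositions are left.

\begin{proof}[Proof of Proposition~\ref{P:edge}]
We have $g-g'\in\HH$. For $v\in\HH$, equation \eqref{E:EL} for $a$ and for
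$a'$ gives
\[
\bigl(v,a(g-g')\bigr)=\bigl(v,(a'-a)g'\bigr)=(a'_e-a_e)\,g'_e\,v_e .
\]
In view of \eqref{E:K}, this is \eqref{E:edge1}. Evaluating \eqref{E:edge1} at
$e$, we get
\[
g_e=\bigl[1+(a'_e-a_e)(\one_e,K_a\one_e)\bigr]g'_e .
\]
By \eqref{E:Kbound}, $0\le(\one_e,K_a\one_e)\le\lambda^{-1}$. So if
$a'_e\ge a_e$, the bracket lies between $1$ and
$1+(\lambda^{-1}-\lambda)\lambda^{-1}=\lambda^{-2}$. If $a'_e<a_e$, exchange
the roles of $a$ and $a'$. This proves \eqref{E:edge2}. Finally, \eqref{E:EL}
with $v=g-g'$ shows that $\EE(a)=(g',ag)$ and $\EE(a')=(g,a'g')$. Subtracting
gives \eqref{E:edge3}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:boundary}]
Let $I$ denote the left-hand side of \eqref{E:boundary}. For real $\alpha$ and
$\beta$,
\[
(\alpha-\beta)(\alpha^3-\beta^3)
=\tfrac14(\alpha-\beta)^4+\tfrac34(\alpha^2-\beta^2)^2
\ge\tfrac14(\alpha-\beta)^4 .
\]
Use this on each edge, and then apply the hypothesis with
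$f:=w^3\one_\Lambda$:
\[
\frac\lambda4\,I\le\bigl(\nabla(w^3),a\nabla w\bigr)
=\bigl(\nabla(w^3\one_{\partial\Lambda}),a\nabla w\bigr).
\]
Since $\Lambda$ is a box, each vertex of $\partial\Lambda$ belongs to exactly
one edge of $\B(\Lambda)$, and the other endpoint of that edge lies in
$\Lambda$. By H\"older's inequality, the right-hand side is therefore at most
\[
\lambda^{-1}\Bigl(\sum_{x\in\partial\Lambda}w(x)^4\Bigr)^{3/4}I^{1/4}.
\]
Rearranging gives \eqref{E:boundary}.
\end{proof}

\end{document}
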